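\documentclass[11pt,fleqn]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ds}{\displaystyle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dH}{\,d\mathcal{H}^{1}}
\newcommand{\dHN}{\,d\mathcal{H}^{N-1}}

\title{A sharp isoperimetric inequality for the first biharmonic Steklov eigenvalue of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textbf{Abstract.} Let $\Omega$ be a bounded convex domain of $\R^N$, and let $q(\Omega)$ be its first biharmonic Steklov eigenvalue. For $N=2$ we prove that $q(\Omega)P(\Omega)\ge4\pi$, with equality only for disks and with a quadratic remainder term. This settles a conjecture of Antunes and Gazzola, and gives sharp estimates for subharmonic functions and for the distance between the Robin and the Dirichlet spectra. For $N\ge3$ we show that the ball does not minimize $q$ among convex sets of given perimeter.
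\end{abstract}

\begin{center}
\begin{minipage}{11cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be open, bounded and convex, with perimeter $P(\Omega)$ and outer normal $\nu$. The first biharmonic Steklov eigenvalue of $\Omega$ is
\begin{equation}\label{def:q}
q(\Omega)=\min_{u\in (H^2\cap H^1_0)(\Omega)\setminus H^2_0(\Omega)}
\frac{\ds\int_\Omega(\Delta u)^2\,dx}{\ds\int_{\de\Omega}\Big(\frac{\de u}{\de\nu}\Big)^2\dHN},
\end{equation}
and the minimizers solve
\[
\begin{cases}
\Delta^2u=0&\text{in }\Omega,\\[1ex]
u=0,\quad \Delta u=q(\Omega)\dfrac{\de u}{\de\nu}&\text{on }\de\Omega.
\end{cases}
\]
By Fichera's duality principle \cite{Fic,BFG}, $q(\Omega)$ is also the largest constant for which
\begin{equation}\label{fichera}
q(\Omega)\int_\Omega w^2\,dx\le\int_{\de\Omega}w^2\dHN\qquad\text{for every harmonic }w\in C(\overline\Omega).
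\end{equation}
We are interested in the minimization of $q(\Omega)$ when $P(\Omega)$ is prescribed.

The study of \eqref{def:q} goes back to Kuttler and Sigillito \cite{KS} and to Payne \cite{Pay}, and it soon became clear that symmetrization cannot identify the optimal shapes. Indeed, Kuttler \cite{Kut} showed that a square has a smaller eigenvalue than the disk of the same area. Later, Bucur, Ferrero and Gazzola \cite{BFG} proved that under a volume constraint the infimum of $q$ is zero if convexity is dropped, and that it is attained among convex sets (see also \cite{BG}).

The perimeter constraint was studied by Antunes and Gazzola \cite{AG}. They proved that a convex minimizer exists and, supported by numerical computations, conjectured that in the plane it is the disk. Since $q(B_R)=N/R$, their conjecture reads
\begin{equation}\label{conj}
q(\Omega)P(\Omega)\ge4\pi\qquad\text{for every open, bounded, convex }\Omega\subset\R^2.
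\end{equation}
In the form \eqref{fichera}, this asks whether harmonic functions on convex sets satisfy
\[
\int_\Omega w^2\,dx\le\frac{P(\Omega)}{4\pi}\int_{\de\Omega}w^2\dH,
\]
which for the modulus of a holomorphic function follows from Carleman's inequality \cite{Car}.

As far as we know, \eqref{conj} has so far been established only with smaller constants. Payne \cite{Pay} proved that
\begin{equation}\label{payne}
q(\Omega)\ge\frac2{w_\Omega},
\end{equation}
where $w_\Omega$ is the minimal width of $\Omega$. Raulot and Savo \cite{RS} replaced the right-hand side by the reciprocal of the inradius, which in the plane gives $q(\Omega)P(\Omega)\ge2\pi$. One can also apply to $w^2$ the Hermite--Hadamard inequality for nonnegative subharmonic functions, whose best constant is the maximal gradient of the torsion function (see \cite{Ste,HS} and the recent paper \cite{BBN}). This cannot lead to \eqref{conj}, because the disk does not maximize that constant at fixed perimeter.

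The eigenvalue $q(\Omega)$ also controls the Dirichlet limit of the Robin problem. For $f\in L^2(\Omega)$, let $V_f$ be the solution to
\begin{equation}\label{aux}
\begin{cases}
-\Delta V_f=f&\text{in }\Omega,\\
V_f=0&\text{on }\de\Omega.
\end{cases}
\end{equation}
In \cite[Proposition 3.4]{BDM}, Barbato, Della Pietra and Masiello obtain the sharp asymptotic lower bound for the first Robin eigenvalue of the $p$-Laplacian as follows. They freeze the eigenfunction as the datum of an auxiliary Dirichlet problem, and they estimate the boundary terms by the flux of its solution, through a pointwise Young inequality. For $p=2$ their error term is a multiple of $\int_{\de\Omega}|\nabla V_f|^2\dHN$, whose maximum for $\|f\|_{L^2(\Omega)}=1$ is exactly $1/q(\Omega)$. This link between $q$ and the linear Robin problem goes back to Sperb \cite{Spe}.

Here we prove \eqref{conj} in a quantitative form. For a planar convex set, let $s_\Omega(\theta)$ be its support function, and let $B_\Omega$ be the disk of radius $R=P(\Omega)/2\pi$ centered at its Steiner point. We set
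\[
\xi_\Omega:=\frac{s_\Omega-s_{B_\Omega}}{R},\qquad \A(\Omega):=\left(\frac1{2\pi}\int_0^{2\pi}\xi_\Omega^2\,d\theta\right)^{\frac12}.
\]
The asymmetry $\A$ is invariant under similarities, and it vanishes only on disks.

\begin{thm}\label{main}
Let $\Omega\subset\R^2$ be an open, bounded, convex set. Then
\begin{equation}\label{main:ineq}
q(\Omega)P(\Omega)\ge4\pi\exp\left(\frac{\A(\Omega)^2}{5}\right).
\end{equation}
In particular \eqref{conj} holds, with equality if and only if $\Omega$ is a disk.
\end{thm}

Denoting by $\lambda_k(\beta,\Omega)$ and $\lambda_k^D(\Omega)$ the $k$-th Robin and Dirichlet eigenvalues of the Laplacian, we deduce the following estimates.

\begin{cor}\label{cor}
Let $\Omega\subset\R^2$ be an open, bounded, convex set. If $p\ge2$ and $w\in C(\overline\Omega)$ is nonnegative and subharmonic, then
\begin{equation}\label{HH}
\int_\Omega w^p\,dx\le\frac{P(\Omega)}{4\pi}\int_{\de\Omega}w^p\dH.
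\end{equation}
Moreover, for every $\beta>0$ and $k\ge1$,
\begin{equation}\label{robin}
0\le\frac1{\lambda_k(\beta,\Omega)}-\frac1{\lambda_k^D(\Omega)}\le\frac{P(\Omega)}{4\pi\beta}.
\end{equation}
In neither inequality can $4\pi$ be replaced by a larger constant.
\end{cor}

The proof of Theorem \ref{main} consists of two estimates on polygons. Let $h\ge0$ be extremal in \eqref{fichera} and let $v=qV_h$, so that $\nabla v=-h\nu$ on the boundary. There, Young's inequality for the flux of $v$ reads
\[
\frac{|\nabla v|^2}{h}+2z\cdot\nabla v+h|z|^2=h|\nu-z|^2\ge0.
\]
The main observation is that, for $z=z_0+\frac q2x$, the harmonic extension of this deficit is explicit. The maximum principle then shows that $m=\frac q2h-\de_\nu h$ is nonnegative on the sides, and that it controls the tangential derivative of $h$. This bounds the integrals of $hm$ over the sides from above (Proposition \ref{upper}). The same integrals bound the variation of $q$ when a side is moved inwards (Proposition \ref{cut}), so they are bounded from below on optimal polygons. The two bounds are then compared as the number of sides goes to infinity, and no regularity of the optimal convex set is needed.

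Building auxiliary functions from a biharmonic function and its derivatives is a classical technique \cite{Mir,Duf,Pay}. The penalization that selects the polygons follows the selection principle of Cicalese and Leonardi \cite{CL}.

Our second result shows that both the dimension and the range $p\ge2$ in \eqref{HH} are essential.

\begin{thm}\label{higher}
Let $N\ge2$ and $1\le p<N$. There exist a smooth, open, bounded, convex set $\Omega\subset\R^N$ with $P(\Omega)=P(B_1)$, and a harmonic polynomial $w$, positive on $\overline\Omega$, such that
\[
\int_\Omega w^p\,dx>\frac1N\int_{\de\Omega}w^p\dHN.
\]
In particular, for $N\ge3$ the ball does not minimize $q$ among convex sets of given perimeter.
\end{thm}

Thus the ball is optimal if and only if $N=2$. We do not determine the minimizers for $N\ge3$, and we do not consider the volume constraint.

The paper is organized as follows. Section \ref{prelim} collects the properties of $q$ and of its extremal functions that we need, with proofs postponed to Appendix \ref{app}. Section \ref{plane} contains the proofs of Theorem \ref{main} and Corollary \ref{cor}, and Section \ref{space} contains the proof of Theorem \ref{higher}.

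\section{Some properties of the first biharmonic Steklov eigenvalue}\label{prelim}

On a convex set, the solution to \eqref{aux} belongs to $H^2(\Omega)$ and satisfies $\|D^2V_f\|_{L^2(\Omega)}\le\|f\|_{L^2(\Omega)}$ (see \cite[Chapter 3]{Gri}). Hence \eqref{def:q} can be written as
\begin{equation}\label{dual}
\frac1{q(\Omega)}=\max_{\|f\|_{L^2(\Omega)}=1}\int_{\de\Omega}|\nabla V_f|^2\dHN,
\end{equation}
where the maximum exists by the compactness of the trace. Clearly $q(t\Omega)=q(\Omega)/t$. The next facts are known (see \cite{Fic,BFG,BG,AG}).

\begin{prop}\label{basic}
Let $\Omega\subset\R^N$ be open, bounded and convex.
\begin{itemize}
\item[(i)] Inequality \eqref{fichera} holds for every $w\in C(\overline\Omega)$ which is harmonic, or nonnegative and subharmonic. In particular, $q(\Omega)\le P(\Omega)/|\Omega|$.
\item[(ii)] If $N=2$ and the open convex sets $\Omega_k$ converge to $\Omega$ in the Hausdorff distance, then $q(\Omega_k)\to q(\Omega)$.
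\end{itemize}
\end{prop}

By (ii), Payne's bound \eqref{payne} holds for planar convex sets without any smoothness assumption. On polygons, the extremal function can be described precisely.

\begin{prop}\label{eigen}
Let $K\subset\R^2$ be a convex polygon with set of vertices $Z$, and let $q=q(K)$, $P=P(K)$. There exist a nonnegative harmonic function $h\in C(\overline K)\cap C^1(\overline K\setminus Z)$ and a function $v\in C^1(\overline K)\cap C^2(\overline K\setminus Z)$ such that
\begin{equation}\label{system}
\begin{cases}
-\Delta v=qh&\text{in }K,\\
v=0,\quad\nabla v=-h\nu&\text{on }\de K\setminus Z,\\
h=0&\text{on }Z,
\end{cases}
\end{equation}
and
\begin{equation}\label{norm}
\begin{aligned}
&q\int_Kh^2\,dx=\int_{\de K}h^2\dH=P,\\
&q\int_Kh\,dx=\int_{\de K}h\dH\le P,\qquad \max_{\overline K}h\le\frac4\pi\,qP.
\end{aligned}
\end{equation}
Moreover, for some $\alpha\in(0,1)$ and $C_K>0$ depending on $K$,
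\begin{equation}\label{corner}
|\nabla h(x)|\le C_K\operatorname{dist}(x,Z)^{\alpha-1}.
\end{equation}
\end{prop}

By \eqref{corner}, a harmonic conjugate $h^*$ of $h$, defined by $\de_1h^*=-\de_2h$ and $\de_2h^*=\de_1h$, is continuous on $\overline K$ as well.

Finally, we recall some facts on planar convex sets (see \cite{Sch}). We have $P(\Omega)=\int_0^{2\pi}s_\Omega\,d\theta$ and $|\Omega|=\frac12\int_0^{2\pi}\big(s_\Omega^2-(s_\Omega')^2\big)\,d\theta$. The function $s_{B_\Omega}$ is the projection of $s_\Omega$ on the span of $1$, $\cos\theta$, $\sin\theta$. Expanding in Fourier series, one gets Hurwitz's inequality
\begin{equation}\label{hurwitz}
\frac{4\pi|\Omega|}{P(\Omega)^2}\le1-3\A(\Omega)^2.
\end{equation}
In particular $\A(\Omega)^2\le\frac13$. The Steiner point lies in $\overline\Omega$, and the diameter is at most $P(\Omega)/2=\pi R$, so that
\begin{equation}\label{xi}
\xi_\Omega\le\pi-1.
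\end{equation}

\section{The case \texorpdfstring{$N=2$}{N=2}}\label{plane}

In this section, given a convex polygon $K$, the symbols $q,P,h,v$ are those of Proposition \ref{eigen}, and
\[
\gamma:=\frac q2,\qquad m:=\gamma h-\frac{\de h}{\de\nu}\quad\text{on }\de K\setminus Z.
\]
The function $m$ is integrable by \eqref{corner}. We begin with its sign.

\begin{prop}\label{sign}
Let $K$ be a convex polygon. Then $m\ge0$ on $\de K\setminus Z$, and
\begin{equation}\label{mass}
\int_{\de K}m\dH=\gamma\int_{\de K}h\dH,\qquad \operatorname*{osc}_{\de K}h^*\le\gamma P.
\end{equation}
\end{prop}

\begin{proof}
Let $x_0$ lie in the relative interior of a side $S$. After a rigid motion, $x_0=0$, $S\subset\{x_2=0\}$ and $K\subset\{x_2>0\}$, so that the outer normal to $S$ is $\nu_0=-e_2$. We set
\begin{equation}\label{W}
z(x):=\nu_0+\gamma x,\qquad W:=h\,(1+|z|^2)+2z\cdot\nabla v-2\gamma v.
\end{equation}
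Since $\Delta h=0$ and $\Delta v=-2\gamma h$, we have
\begin{align*}
\Delta\big(h(1+|z|^2)\big)&=4\gamma^2h+4\gamma z\cdot\nabla h,\\
\Delta(2z\cdot\nabla v)&=-8\gamma^2h-4\gamma z\cdot\nabla h,\\
\Delta(-2\gamma v)&=4\gamma^2h.
\end{align*}
Hence $W$ is harmonic in $K$. It is continuous on $\overline K$, and \eqref{system} gives
\begin{equation}\label{Wbd}
W=h\,|\nu-z|^2\qquad\text{on }\de K\setminus Z.
\end{equation}
Thus $W\ge0$ in $K$ and $W(0)=0$, which implies $\de_2W(0)\ge0$. On $S$ we have $\de_{11}v=0$, and therefore $\de_{22}v=-2\gamma h$. Evaluating at the origin, we find
\begin{equation}\label{dW}
\de_2W(0)=(2\de_2h-2\gamma h)+(2\gamma\de_2v-2\de_{22}v)-2\gamma\de_2v=2\de_2h+2\gamma h=2m(0).
\end{equation}
This proves that $m\ge0$.

Along $\de K$, oriented counterclockwise, the tangential derivative of the continuous function $h^*$ is $\de_\nu h=\gamma h-m$. Integrating over $\de K$ gives the identity in \eqref{mass}. Integrating over the arc from a point $a$ to a point $a'$ gives $h^*(a')-h^*(a)\le\gamma\int_{\de K}h\dH\le\gamma P$, which is the bound on the oscillation.
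\end{proof}

We now restrict the directions of the sides. For an integer $n\ge16$, let
\[
\vartheta:=\frac{2\pi}n,\qquad\tau:=\tan\frac\vartheta2,\qquad\nu_j:=(\cos j\vartheta,\sin j\vartheta),\quad j=1,\dots,n.
\]
We denote by $\mathcal P_n$ the class of open convex polygons whose outer normals belong to $\{\nu_1,\dots,\nu_n\}$. For $K\in\mathcal P_n$, we denote by $S_j$ the face of $K$ with outer normal $\nu_j$. It is either a side or a vertex, and in the latter case integrals over $S_j$ are zero.

The support function of $K\in\mathcal P_n$ is
\begin{equation}\label{interp}
s_K=\sum_{j=1}^ns_K(j\vartheta)\,\chi_j,\qquad\chi_j(\theta):=\frac{\sin\big((\vartheta-|\theta-j\vartheta|)^+\big)}{\sin\vartheta},
\end{equation}
where $|\theta-j\vartheta|$ is the distance modulo $2\pi$. A direct computation gives
\begin{equation}\label{chi}
\chi_j\ge0,\qquad\int_0^{2\pi}\chi_j\,d\theta=2\tau,\qquad\sum_{j=1}^n\chi_j\ge1.
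\end{equation}

In this class, Proposition \ref{sign} can be improved: up to a small error, $m$ dominates $\tau$ times the tangential derivative $h'$ of $h$.

\begin{prop}\label{tangential}
Let $K\in\mathcal P_n$ contain a disk of radius $r$ and have diameter at most $D$. There exists $C=C(r,D)$ such that, for every $\eps\in(0,1)$ and every $x_0$ in the relative interior of a side $S$,
\begin{equation}\label{tang}
\tau|h'(x_0)|\le\frac{m(x_0)}{(1-\eps)^2}+\frac{C\tau}{\eps\sqrt{\delta(x_0)}},
\end{equation}
where $\delta(x_0)$ is the distance from $x_0$ to the endpoints of $S$.
\end{prop}

\begin{proof}
By Proposition \ref{basic}(i) and \eqref{norm}, the quantities $P$, $\gamma$ and $H:=\max h$ are bounded in terms of $r$ and $D$. We use the coordinates of the previous proof and the function $W$ in \eqref{W}. We normalize $h^*$ by $h^*(0)=0$, and we set
\[
Y:=\de_1v+\gamma x_2h^*.
\]
Then $\Delta Y=-2\gamma\de_1h+2\gamma\de_2h^*=0$ in $K$. Since $\de_1v=0$ and $\de_2v=h$ on $S$,
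\begin{equation}\label{dY}
Y(0)=0,\qquad\de_2Y(0)=\de_{12}v(0)=\de_1h(0).
\end{equation}
Moreover, by \eqref{system} and \eqref{mass},
\begin{equation}\label{Ybd}
|Y|\le h\,|\nu\cdot e_1|+\gamma^2Px_2\qquad\text{on }\de K\setminus Z.
\end{equation}

The first term on the right-hand side vanishes on $S$. Let us estimate it at a point $x\in\de K\setminus(S\cup Z)$. The angle $\varphi$ between $\nu=\nu(x)$ and $\nu_0$ belongs to $[\vartheta,\pi]$, so that
\[
\tau|\nu\cdot e_1|=\tau\sin\varphi\le1-\cos\varphi=\tfrac12|\nu-\nu_0|^2.
\]
If $\gamma|x|\le\eps|\nu-\nu_0|$, then $|\nu-z(x)|\ge(1-\eps)|\nu-\nu_0|$. Otherwise, $|\nu\cdot e_1|\le|\nu-\nu_0|\le\gamma|x|/\eps$. In both cases, \eqref{Wbd} yields
\begin{equation}\label{alt}
\tau h\,|\nu\cdot e_1|\le\frac{W}{2(1-\eps)^2}+\frac{\tau\gamma H}{\eps}|x|\qquad\text{on }\de K\setminus(S\cup Z).
\end{equation}

The polygon $K$ contains the open triangle with base $S$ and apex at the center of the disk of radius $r$. The base angles of this triangle have sine at least $r/D$. Hence it contains the half-disk $\{|x|<\rho,\ x_2>0\}$, where $\rho:=r\delta(x_0)/D$. It follows that $|x|\ge\rho$ on $\de K\setminus S$. If $b\ge0$ is the harmonic barrier of Lemma \ref{barrier}, we obtain
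\begin{equation}\label{bb}
|x|\le\frac{|x|^{3/2}}{\sqrt\rho}\le\frac{b(x)}{\sqrt\rho}\qquad\text{on }\de K\setminus S.
\end{equation}

By \eqref{Ybd}, \eqref{alt} and \eqref{bb}, the two harmonic functions
\[
\Psi_\pm:=\frac{W}{2(1-\eps)^2}\pm\tau Y+\frac{\tau\gamma H}{\eps\sqrt\rho}\,b+\tau\gamma^2Px_2
\]
are nonnegative on $\de K$, and hence in $K$. They vanish at the origin, so $\de_2\Psi_\pm(0)\ge0$. By \eqref{dW}, \eqref{dY} and Lemma \ref{barrier}, this means that
\[
\tau|\de_1h(0)|\le\frac{m(0)}{(1-\eps)^2}+\frac{18\,\tau\gamma H\sqrt D}{\eps\sqrt\rho}+\tau\gamma^2P.
\]
Since $\delta(x_0)\le D$ and $\eps<1$, inequality \eqref{tang} follows.
\end{proof}

We can now prove the two estimates announced in the introduction.

\begin{prop}\label{upper}
Under the assumptions of Proposition \ref{tangential}, there exists $C=C(r,D)$ such that
\[
\sum_{j=1}^n2\left(\tau\int_{S_j}hm\dH\right)^{\frac12}\le\frac12\sqrt{q^3\,|K|\,P}+Cn^{-\frac14}.
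\]
\end{prop}

\begin{proof}
Let $\eps=n^{-1/4}\le\frac12$, and let $\mu$ be the right-hand side of \eqref{tang}, so that $\mu\ge m\ge0$. We parametrize a side $S_j$ by the arclength $\sigma\in[0,\ell_j]$, and we set
\[
M(\sigma):=\int_0^\sigma\mu\,d\sigma',\qquad M_j:=M(\ell_j).
\]
Since $h$ vanishes at both endpoints of $S_j$ and $\tau|h'|\le\mu$, we have $\tau h\le\min\{M,M_j-M\}$. Therefore
\[
\tau\int_{S_j}hm\dH\le\int_0^{\ell_j}\min\{M,M_j-M\}\,M'\,d\sigma=\frac{M_j^2}4.
\]
Now $\int_{S_j}\delta^{-1/2}\dH=2\sqrt{2\ell_j}$ and $\sum_j\sqrt{\ell_j}\le\sqrt{nP}$. Summing over the sides, and using \eqref{mass} together with $\tau\le4/n$, we get
\begin{align*}
\sum_{j=1}^n2\left(\tau\int_{S_j}hm\dH\right)^{\frac12}
&\le\frac{\gamma}{(1-\eps)^2}\int_{\de K}h\dH+\frac{C\tau\sqrt n}{\eps}\\
&\le\gamma\int_{\de K}h\dH+Cn^{-\frac14}.
\end{align*}
Finally, \eqref{norm} and H\"older's inequality give
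\[
\gamma\int_{\de K}h\dH=\frac{q^2}2\int_Kh\,dx\le\frac{q^2}2\left(|K|\,\frac Pq\right)^{\frac12}=\frac12\sqrt{q^3\,|K|\,P}.\qedhere
\]
\end{proof}

\begin{prop}\label{cut}
Let $K\in\mathcal P_n$, let $j\in\{1,\dots,n\}$, and for small $t>0$ let
\[
K^t:=K\cap\{x\cdot\nu_j<s_K(j\vartheta)-t\}\in\mathcal P_n.
\]
Then, as $t\to0^+$,
\[
\log q(K^t)\le\log q(K)+\frac{2t}{P}\int_{S_j}hm\dH+o(t).
\]
\end{prop}

\begin{proof}
We keep $h$ frozen and use it in \eqref{fichera} on $K^t$. Choose coordinates so that $S_j\subset\{x_2=0\}$ and $K\subset\{x_2>0\}$. For small $t$, the set $T_t:=K\cap\{x_2<t\}$ is a trapezoid with base $S_j$, or a triangle if $S_j$ is a vertex. By \eqref{corner}, the divergence theorem applies to $h^2e_2$ in $T_t$, and it gives
\begin{align*}
\int_{\de K^t}h^2\dH-\int_{\de K}h^2\dH
&=\int_{T_t}\de_2(h^2)\,dx-\int_{\de K\cap\{x_2<t\}}h^2\,(1+\nu\cdot e_2)\dH\\
&\le2\int_{T_t}h\,\de_2h\,dx.
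\end{align*}
Near an endpoint $a$ of $S_j$, \eqref{corner} implies $|h\nabla h|\le C|x_1-a_1|^{\alpha-1}$. Hence the part of $T_t$ within a small distance $\rho$ from $a$ contributes at most $Ct\rho^\alpha$ to the last integral. Away from the vertices, $h\nabla h$ is continuous. Letting $t\to0^+$ and then $\rho\to0^+$, we find
\[
\int_{T_t}h\,\de_2h\,dx=-t\int_{S_j}h\frac{\de h}{\de\nu}\dH+o(t).
\]
Similarly, $\int_{T_t}h^2\,dx=t\int_{S_j}h^2\dH+o(t)$. By Proposition \ref{basic}(i) and \eqref{norm},
\[
q(K^t)\le\frac{\ds P-2t\int_{S_j}h\frac{\de h}{\de\nu}\dH+o(t)}{\ds\frac Pq-t\int_{S_j}h^2\dH+o(t)}
=q\left(1+\frac{2t}P\int_{S_j}hm\dH+o(t)\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For open, bounded, convex sets $K\subset\R^2$, let
\[
J(K):=\log\big(q(K)P(K)\big)-\tfrac15\A(K)^2.
\]
We have to show that $\inf J\ge\log4\pi$.

\emph{Existence of a minimizer.} The functional $J$ is invariant under translations and dilations, and it is continuous by Proposition \ref{basic}(ii). Take a minimizing sequence of sets with perimeter $1$ containing the origin. Since $\A^2\le\frac13$, their eigenvalues are bounded, so by \eqref{payne} their minimal widths are bounded away from zero. By the Blaschke selection theorem, $J$ has a minimizer, which we call $\Omega$ for the rest of the proof. We may assume that $B_{2r}\subset\Omega$ for some $r>0$.

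\emph{Selection of polygons.} For large $n$, let $K_n$ minimize
\[
J(K)+\int_0^{2\pi}(s_K-s_\Omega)^2\,d\theta
\]
among all $K\in\mathcal P_n$ with $\|s_K-s_\Omega\|_\infty\le r$. These polygons contain $B_r$, have uniformly bounded diameter, and form a compact class. The class contains the polygon of $\mathcal P_n$ circumscribed about $\Omega$, which converges to $\Omega$ as $n\to\infty$. Comparing $K_n$ with this polygon, and recalling that $J(K_n)\ge J(\Omega)$, we see that $s_{K_n}\to s_\Omega$ in $L^2(0,2\pi)$. The support functions are uniformly Lipschitz, so the convergence is uniform. In particular, $K_n\to\Omega$ and the constraint is not active for large $n$.

\emph{Optimality condition.} The quantity
\[
\Phi(s_K):=\log P(K)-\tfrac15\A(K)^2+\int_0^{2\pi}(s_K-s_\Omega)^2\,d\theta
\]
is the restriction to support functions of a smooth functional on $\{s\in L^2(0,2\pi):\int s\,d\theta>0\}$. The $L^2$-gradients of $\log P$ and of $\A^2$ are $1/P$ and $(2\xi_K-2\A(K)^2)/P$, respectively. Hence the gradient of $\Phi$ at $s_{K_n}$ is $\omega_n/P(K_n)$, where
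\[
\omega_n:=1+\tfrac25\A(K_n)^2-\tfrac25\xi_{K_n}+2P(K_n)(s_{K_n}-s_\Omega).
\]
As $n\to\infty$, $\omega_n$ converges uniformly to
\[
\omega:=1+\tfrac25\A(\Omega)^2-\tfrac25\xi_\Omega,
\]
and $\omega>\frac1{10}$ by \eqref{xi}. So $\omega_n>0$ for large $n$.

Fix such an $n$ and an index $j$, and let $K_n^t$ be as in Proposition \ref{cut}. The function $\phi_t:=s_{K_n}-s_{K_n^t}$ is nonnegative, it is $O(t)$ uniformly in $\theta$, and $\phi_t(j\vartheta)\ge t$. By \eqref{interp}, $\phi_t\ge t\chi_j$. Thus
\begin{align*}
\Phi(s_{K_n^t})-\Phi(s_{K_n})&=-\frac1{P(K_n)}\int_0^{2\pi}\omega_n\phi_t\,d\theta+o(t)\\
&\le-\frac t{P(K_n)}\int_0^{2\pi}\omega_n\chi_j\,d\theta+o(t).
\end{align*}
We add the inequality of Proposition \ref{cut} and use the minimality of $K_n$. With $h$, $m$ and $S_j$ referring to $K_n$, we obtain
\begin{equation}\label{opt}
2\int_{S_j}hm\dH\ge\int_0^{2\pi}\omega_n\chi_j\,d\theta,\qquad j=1,\dots,n.
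\end{equation}

\emph{Passage to the limit.} By \eqref{chi}, H\"older's inequality and \eqref{opt},
\begin{align*}
\int_0^{2\pi}\sqrt{\omega_n}\,d\theta\le\sum_{j=1}^n\int_0^{2\pi}\sqrt{\omega_n}\,\chi_j\,d\theta
&\le\sum_{j=1}^n\left(2\tau\int_0^{2\pi}\omega_n\chi_j\,d\theta\right)^{\frac12}\\
&\le\sum_{j=1}^n2\left(\tau\int_{S_j}hm\dH\right)^{\frac12}.
\end{align*}
Proposition \ref{upper} applies to $K_n$ with a constant independent of $n$. Letting $n\to\infty$, we get
\begin{equation}\label{limit}
\int_0^{2\pi}\sqrt\omega\,d\theta\le\frac12\sqrt{q(\Omega)^3\,|\Omega|\,P(\Omega)}.
\end{equation}

\emph{Conclusion.} For $y\ge0$, the inequality $y(y-1)^2(y+2)\ge0$ can be written as
\[
y\ge1+\tfrac12(y^2-1)-\tfrac12(y^2-1)^2.
\]
We apply it to $y=\sqrt\omega$, and we write $\A=\A(\Omega)$. Since $\xi_\Omega$ has zero mean and $\A^2\le\frac13$,
\[
\frac1{2\pi}\int_0^{2\pi}\sqrt\omega\,d\theta\ge1+\frac15\A^2-\frac2{25}\big(\A^4+\A^2\big)\ge1.
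\]
Then \eqref{limit} gives $q(\Omega)^3|\Omega|P(\Omega)\ge16\pi^2$. Together with \eqref{hurwitz}, this yields
\[
\left(\frac{q(\Omega)P(\Omega)}{4\pi}\right)^3\ge\frac{P(\Omega)^2}{4\pi|\Omega|}\ge\frac1{1-3\A^2}\ge e^{3\A^2}.
\]
Hence $\min J=J(\Omega)\ge\log4\pi+\frac45\A^2\ge\log4\pi$, which proves \eqref{main:ineq} for every convex set. Equality in \eqref{conj} therefore forces the set to be a disk. Conversely, on a disk Proposition \ref{basic}(i) gives $qP\le4\pi$, so equality holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $p\ge2$, the function $w^{p/2}$ is nonnegative and subharmonic. So \eqref{HH} follows from Proposition \ref{basic}(i) and Theorem \ref{main}. Equality holds for constant functions on a disk.

For \eqref{robin} we use the energy comparison of \cite{BDM}, with an arbitrary datum $f\in L^2(\Omega)$. Let $G_\beta$ and $G_\infty$ be the inverses of the Robin and Dirichlet Laplacians, so that
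\[
-\frac12\int_\Omega fG_\beta f\,dx=\min_{u\in H^1(\Omega)}\left\{\frac12\int_\Omega|\nabla u|^2\,dx+\frac\beta2\int_{\de\Omega}u^2\dH-\int_\Omega fu\,dx\right\}.
\]
Choosing $u=V_f=G_\infty f$ shows that $G_\beta\ge G_\infty$. On the other hand, convexity and integration by parts give, for every $u\in H^1(\Omega)$,
\[
\frac12\int_\Omega|\nabla u|^2\,dx-\int_\Omega fu\,dx\ge-\frac12\int_\Omega fG_\infty f\,dx+\int_{\de\Omega}u\frac{\de V_f}{\de\nu}\dH.
\]
By Young's inequality, $\frac\beta2u^2+u\,\de_\nu V_f\ge-\frac1{2\beta}|\nabla V_f|^2$ on $\de\Omega$. Therefore, by \eqref{dual} and Theorem \ref{main},
\[
0\le\int_\Omega f\,(G_\beta-G_\infty)f\,dx\le\frac1\beta\int_{\de\Omega}|\nabla V_f|^2\dH\le\frac{P(\Omega)}{4\pi\beta}\int_\Omega f^2\,dx,
\]
and \eqref{robin} follows from the min-max principle. Finally, $\beta/\lambda_1(\beta,\Omega)\to|\Omega|/P(\Omega)$ as $\beta\to0^+$ (see \cite{BDM}). For a disk this limit equals $P(\Omega)/4\pi$, so the constant is sharp.
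\end{proof}

\section{The case \texorpdfstring{$N\ge3$}{N>=3}}\label{space}

We now perturb the ball by a spherical harmonic of high degree. The computation also covers $N=2$ and $p<2$.

\begin{proof}[Proof of Theorem \ref{higher}]
Let $\langle\cdot\rangle$ denote the mean value on the unit sphere. Let $Y$ be a spherical harmonic of degree $k\ge2$ with $\langle Y^2\rangle=1$, so that $\langle Y\rangle=0$ and its tangential gradient satisfies $\langle|\nabla Y|^2\rangle=\mu_k:=k(k+N-2)$. For $a\in\R$ we set, in polar coordinates,
\[
\Omega_\eps:=\{\rho<1+\eps Y\},\qquad w_\eps:=1+a\eps\rho^kY.
\]
For fixed $k$ and $a$ and small $\eps$, the set $\Omega_\eps$ is smooth and convex, and $w_\eps$ is a harmonic polynomial which is positive on $\overline{\Omega_\eps}$.

Up to $O(\eps^3)$, on $\de\Omega_\eps$ the area element is
\[
1+(N-1)\eps Y+\eps^2\left(\tfrac{(N-1)(N-2)}2Y^2+\tfrac12|\nabla Y|^2\right),
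\]
and $w_\eps^p=1+pa\eps Y+\eps^2\big(pak+\frac{p(p-1)}2a^2\big)Y^2$. Hence, again up to $O(\eps^3)$,
\begin{align*}
\frac{P(\Omega_\eps)}{P(B_1)}&=1+\eps^2\left(\tfrac{(N-1)(N-2)}2+\tfrac{\mu_k}2\right),\\
\frac1{P(B_1)}\int_{\de\Omega_\eps}w_\eps^p\dHN&=1+\eps^2\left(\tfrac{(N-1)(N-2)}2+\tfrac{\mu_k}2+pa(k+N-1)+\tfrac{p(p-1)}2a^2\right),\\
\frac N{P(B_1)}\int_{\Omega_\eps}w_\eps^p\,dx&=1+\eps^2\left(\tfrac{N(N-1)}2+Npa+\tfrac{Np(p-1)}{2(2k+N)}a^2\right).
\end{align*}
It follows that
\begin{equation}\label{second}
\left(\frac{P(\Omega_\eps)}{P(B_1)}\right)^{\frac1{N-1}}\frac{\ds\int_{\de\Omega_\eps}w_\eps^p\dHN}{\ds N\int_{\Omega_\eps}w_\eps^p\,dx}=1+Q_k(a)\,\eps^2+O(\eps^3),
\end{equation}
where
\[
Q_k(a):=\frac{N(k-1)(k+N-1)}{2(N-1)}+p(k-1)\,a+\frac{p(p-1)k}{2k+N}\,a^2.
\]
For every $c>0$,
\[
\lim_{k\to\infty}\frac{Q_k(-ck)}{k^2}=\frac N{2(N-1)}-pc+\frac{p(p-1)}2c^2.
\]
If $1<p<N$, the choice $c=\frac1{p-1}$ gives the value $\frac12\big(\frac N{N-1}-\frac p{p-1}\big)<0$. If $p=1$, the limit is negative for $c=2$. So we can fix $k$ and $a$ with $Q_k(a)<0$, and then $\eps$ so small that the left-hand side of \eqref{second} is less than $1$.

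That expression is invariant under dilations, so rescaling $\Omega_\eps$ and $w_\eps$ proves the first assertion. If $N\ge3$ we may take $p=2$, and \eqref{fichera} gives $q(\Omega)<N$. Since $q(B_1)=N$ (see, e.g., \cite{RS}), the proof is complete.
\end{proof}

\begin{rem}
The power $2$ of the asymmetry in \eqref{main:ineq} is optimal. Indeed, for $N=p=k=2$ we have $\min_aQ_2(a)=\frac32$ and $\A(\Omega_\eps)^2=\eps^2+o(\eps^2)$. So \eqref{fichera} and \eqref{second} give
\[
q(\Omega_\eps)P(\Omega_\eps)\le4\pi\left(1+\tfrac32\A(\Omega_\eps)^2+o\big(\A(\Omega_\eps)^2\big)\right).
\]
The best constant in place of $\frac15$ therefore lies in $[\frac15,\frac32]$.
\end{rem}

\appendix
\section{Appendix}\label{app}

\subsection{Properties of the first biharmonic Steklov eigenvalue}

\begin{proof}[Proof of Proposition \ref{basic}]
We assume that $0\in\Omega$.

\emph{Duality.} Let $w\in C(\overline\Omega)$ be harmonic. Applying Green's formula to $w(tx)$ and letting $t\to1^-$, we get
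\begin{equation}\label{green}
\int_\Omega wf\,dx=-\int_{\de\Omega}w\,\frac{\de V_f}{\de\nu}\dHN\qquad\text{for every }f\in L^2(\Omega).
\end{equation}
With $f=w$, H\"older's inequality and \eqref{dual} give \eqref{fichera}. A nonnegative subharmonic function lies below the harmonic function with the same boundary values, so (i) follows.

\emph{Continuity.} The radial functions $\rho_k$ of $\Omega_k$ are uniformly Lipschitz and converge uniformly to the radial function $\rho$ of $\Omega$. By convexity, $\rho_k'\to\rho'$ almost everywhere. Hence the radial maps $F_k(x)=x\rho_k/\rho$ from $\Omega$ onto $\Omega_k$ are uniformly bi-Lipschitz and converge to the identity. Their tangential Jacobians on $\de\Omega$ converge to $1$ boundedly and almost everywhere.

Let $f_k\in L^2(\Omega_k)$ have bounded norms, and let $V_k$ solve \eqref{aux} in $\Omega_k$ with datum $f_k$. Up to a subsequence, $f_k\rightharpoonup f$ in $L^2_{\rm loc}(\Omega)$ and $V_k\rightharpoonup V$ in $H^2_{\rm loc}(\Omega)$. The functions $V_k\circ F_k\in H^1_0(\Omega)$ and $(\nabla V_k)\circ F_k$ are bounded in $H^1(\Omega)$, so they converge weakly in $H^1(\Omega)$ to $V$ and $\nabla V$. Thus $V=V_f$, and by the compactness of the trace
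\[
\int_{\de\Omega_k}|\nabla V_k|^2\dH\longrightarrow\int_{\de\Omega}|\nabla V_f|^2\dH.
\]
Taking as $f_k$ the maximizers in \eqref{dual} for $\Omega_k$ gives $\limsup_k1/q(\Omega_k)\le1/q(\Omega)$. Taking as $f_k$ the maximizer for $\Omega$, extended by zero and restricted to $\Omega_k$, gives $\liminf_k1/q(\Omega_k)\ge1/q(\Omega)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{eigen}]
\emph{Existence.} By the maximum principle, $|V_g|\le V_{|g|}$ for every $g\in L^2(K)$. Hence
\begin{equation}\label{pos}
\left|\frac{\de V_g}{\de\nu}\right|\le-\frac{\de V_{|g|}}{\de\nu}\quad\text{on }\de K,\qquad\int_{\de K}\left|\frac{\de V_g}{\de\nu}\right|\dH\le\int_K|g|\,dx.
\end{equation}
So \eqref{dual} has a maximizer $f\ge0$. With $\psi:=-q\,\de_\nu V_f\ge0$, its Euler--Lagrange equation is
\begin{equation}\label{EL}
\int_Kfg\,dx=-\int_{\de K}\psi\,\frac{\de V_g}{\de\nu}\dH\qquad\text{for every }g\in L^2(K).
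\end{equation}
Since $\nabla V_f\in H^1(K)$, we have $\psi\in L^4(\de K)$. By \eqref{pos}, \eqref{dual} and interpolation, the map $g\mapsto\de_\nu V_g$ is bounded from $L^{4/3}(K)$ to $L^{4/3}(\de K)$. Then \eqref{EL} implies $f\in L^4(K)$.

On a convex polygon, this gives $V_f\in W^{2,s}(K)$ for some $s>2$ (see \cite[Section 4.4]{Gri}). Hence $V_f\in C^{1,\alpha}(\overline K)$ for some $\alpha\in(0,1)$. At a vertex two independent tangential derivatives of $V_f$ vanish, so $\nabla V_f=0$ on $Z$. Therefore $\psi=q|\nabla V_f|$ belongs to $C^\alpha(\de K)$ and vanishes on $Z$.

Let $h\in C(\overline K)$ be the harmonic extension of $\psi$. Comparing \eqref{green} with \eqref{EL}, we find $h=f$. Thus $h$ and $v:=qV_h$ satisfy \eqref{system}. We multiply both by a constant so that $\int_{\de K}h^2\dH=P$. The two remaining identities in \eqref{norm} follow from \eqref{green}, with $f=h$ and with $w=h$ or $w=1$. Finally, $\int_{\de K}h\dH\le P$ by H\"older's inequality.

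\emph{Regularity.} Near an interior point of a side we apply the local estimates for the Dirichlet problem alternately to $v$ and to $h$, recalling that $h=-\de_\nu v$ on the side. From the boundedness of $h$ and $v$ we obtain, in this order, $v\in C^{1,1/2}$, $h\in C^{1/2}$, $v\in C^{2,1/2}$ and $h\in C^{1,1/2}$ up to the side. The corresponding norms are controlled by the local suprema of $h$ and $v$.

Let $a\in Z$, and let $\varphi$ be the angle between $x-a$ and the inner bisector at $a$. Since $|\varphi|<\frac\pi2$ in $K$, comparison with the harmonic function $|x-a|^\alpha\cos(\alpha\varphi)$ gives $h\le C|x-a|^\alpha$. Moreover, $|v|\le C|x-a|^{1+\alpha}$. For small $\rho$, the functions $\rho^{-\alpha}h(a+\rho x)$ and $\rho^{-1-\alpha}v(a+\rho x)$ are then uniformly bounded in a fixed annular sector. There they solve \eqref{system} with $q$ replaced by $\rho q$. The local estimates above, together with the interior ones, yield \eqref{corner}.

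\emph{Uniform bound.} Let $H=\max h$. This value is attained at a point of $\de K\setminus Z$, which we take as the origin, with $K\subset\{x_2>0\}$. The function $v$ lies below the Green potential of $qh\mathbf 1_K$ in the half-plane. Comparing the normal derivatives at the origin, we get for every $R>0$
\[
H\le\frac q\pi\int_K\frac{x_2}{|x|^2}\,h\,dx\le qRH+\frac q{\pi R}\int_Kh\,dx\le qRH+\frac P{\pi R}.
\]
The choice $R=1/(2q)$ gives $H\le4qP/\pi$.
\end{proof}

\subsection{An elementary harmonic barrier}

\begin{lem}\label{barrier}
Let $D>0$. For $x$ in the half-plane $\{x_2\ge0\}$, let $\varphi\in[-\frac\pi2,\frac\pi2]$ be the angle between $x$ and $e_2$, and set
\[
b(x):=18\sqrt D\,x_2-2|x|^{3/2}\cos\frac{3\varphi}2.
\]
Then $b$ is harmonic in $\{x_2>0\}$ and continuous up to the boundary. Moreover, $b(0)=0$, $\de_2b(0)=18\sqrt D$, and $b(x)\ge|x|^{3/2}$ for $|x|\le D$.
\end{lem}

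\begin{proof}
Only the last assertion needs a proof. For $|x|\le D$ we have $\sqrt D\,x_2\ge|x|^{3/2}\cos\varphi$, so it is enough to check that $18\cos\varphi-2\cos\frac{3\varphi}2\ge1$. If $|\varphi|\le\frac{4\pi}9$, this follows from $\cos\varphi>\frac16$. If $\frac{4\pi}9\le|\varphi|\le\frac\pi2$, it follows from $\cos\frac{3\varphi}2\le-\frac12$.
\end{proof}

\end{document}
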